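\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Sc}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\fL}{\mathfrak L}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\w}{\mathsf w}
\newcommand{\PM}{\mathsf P}
\newcommand{\V}{\mathrm V}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Wavelet resolution by duality]{Wavelet resolution of Calder\'on-Zygmund forms on uniform domains by duality}
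\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Plinio, Green and Wick proved that the $k$-th derivatives of a smooth Calder\'on-Zygmund operator on a uniform domain split into a wavelet operator, acting on the $k$-th derivatives of the input, and finitely many paraproducts. We give a short, self-contained proof. For $k\geq1$, only the test function is expanded in wavelets, and the boundary is handled by a first order weighted Poincar\'e inequality and the Hahn-Banach theorem. In this range the argument needs neither the adjoint paraproduct nor regularity of the kernel in the variable of integration.
\end{abstract}
\maketitle

\section{Introduction}

The $T\mathbf 1$ theorem of David and Journ\'e \cite{DJ} rests on a decomposition: a singular integral is the sum of two paraproducts and a cancellative operator which is automatically bounded. Di Plinio, Green and Wick \cite{DGW} found the corresponding decomposition for Sobolev spaces on a uniform domain $\Omega\subset\R^d$. Combined with separate estimates for its terms, it yields their testing theorems on $W^{k,p}(\Omega)$, which extend those of Prats and Tolsa \cite{PT}. The purpose of this article is to give a simpler proof of the decomposition.

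\subsection{The result and its relation to earlier work}
The resolution theorem of \cite[\S5.2]{DGW} is Theorem \ref{t:main} below. For a singular integral $T$ of smoothness $k$ and $|\alpha|=k$, it reads schematically
\[
\partial^\alpha Tf=V(\nabla^kf)+\sum_{|\gamma|\leq k}\pi^\gamma(\partial^\gamma f)+\pi^\star(f).
\]
Here $V$ is a wavelet operator, $\pi^\gamma$ is a paraproduct whose symbol comes from testing $\partial^\alpha T$ on translates of $x^\gamma$, and $\pi^\star$ is an adjoint paraproduct. We prove this for all $k\geq0$, and show that $\pi^\star$ may be omitted when $k\geq1$. When $k=0$, we also remove the logarithmic loss in the noncancellative wavelets of \cite[\S5.3]{DGW}.

\subsubsection*{The original argument}
In \cite{DGW}, both $f$ and the test function are expanded in a wavelet basis of $L^2(\Omega)$. This gives four blocks, each of which is split further. The noncancellative coefficients of $f$ are converted into coefficients of $\nabla^kf$ by an exact telescoping formula along chains of Whitney cubes. The resulting terms are summed with two averaging lemmas and a packing estimate with a power gain; see \cite[\S\S2.4, 2.6, 2.7]{DGW}.

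\subsubsection*{The present argument}
Let $k\geq1$. We test against a single wavelet and subtract a Taylor polynomial from $f$, which produces the paraproducts. If $f$ has compact support, a convolution identity writes what is left as the integral of $\nabla^kf$ against one function, which is a molecule when the wavelet is cancellative. For general $f$ there is an error, and we make no attempt to compute it. We bound it by a weighted $L^1$ norm of $\nabla^kf$, and the Hahn-Banach theorem turns this inequality into a kernel. The bound on that kernel is already enough to make it part of a wavelet form. Thus the double expansion, the telescoping formula and the packing estimate are not needed, and averaging reduces to a geometric series. Uniformity of $\Omega$ enters only in the elementary Lemmas \ref{l:kernel} and \ref{l:poincare}.

\subsubsection*{Sources of the ideas}
The setting and the symbols are those of \cite{DGW}, which builds on \cite{DWW}. Subtracting polynomials adapted to Whitney cubes is the method of \cite{PT}. Chain proofs of Poincar\'e inequalities are classical, see \cite{Jones}; for weighted inequalities akin to Lemma \ref{l:poincare}, see \cite{DD} and its references. The Hahn-Banach passage from a Poincar\'e inequality to a solution of a divergence equation is used in \cite{DMRT}. Our interior estimate is a variant of the principle that singular integrals map atoms to molecules \cite{FTW}, and the irrelevance of $T^*\mathbf 1$ for positive smoothness goes back to Lemari\'e \cite{Lem}. On $\R^d$, a resolution without adjoint paraproduct for derivatives of positive order appears in recent work of Di Plinio \cite{DP}. For $k=0$ we follow the wavelet proof of the $T\mathbf 1$ theorem \cite{MC}. No estimate from these works is assumed. The wavelet basis, which is part of the statement, is Triebel's \cite{Tri}.

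\subsection*{Notational conventions}
Distances in $\R^d$ are measured in the maximum norm. A cube $Q$ has center $c(Q)$ and sidelength $\ell(Q)$, and $aQ$ is its concentric dilate. We write
\begin{gather*}
\dd(P,Q)=\max\{|c(P)-c(Q)|,\ell(P),\ell(Q)\},\qquad \dd(Q,y)=\ell(Q)+|y-c(Q)|,\\
\|u\|_{m,Q}=\max_{0\leq j\leq m}\ell(Q)^j\sup_Q|\nabla^ju|,\qquad h(f)=\int hf .
\end{gather*}
In $h(f)$, functions on $\Omega$ are extended by zero and components of vectors are summed. We fix an integer $k\geq0$, exponents $0<\eta<\ep<\delta\leq1$, and a dilation parameter $\w\geq16$. For each cube $Q$, $\iota_Q$ is a smooth cutoff supported in $4\w Q$, equal to $1$ on $2\w Q$, with $|\nabla^j\iota_Q|\lesssim\ell(Q)^{-j}$. Implied constants depend only on $d$, on these parameters, and on the constants in \eqref{e:whitney}, \eqref{e:chain} and (B1) below.

\section{Tools on uniform domains}

\subsection{Whitney cubes and wavelets}\label{ss:basis}
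Let $\Omega\subsetneq\R^d$ be open; for $\Omega=\R^d$ see Remark \ref{r:global}. A Whitney decomposition $\W$ is a partition of $\Omega$ into dyadic cubes with
\begin{equation}\label{e:whitney}
16\w\,\ell(W)\leq\dist(W,\Omega^c)\lesssim\ell(W).
\end{equation}
Then $\dist(y,\Omega^c)\sim\ell(W)$ on $8\w W$. Hence the cubes $8\w W$ have bounded overlap, two of them which meet have comparable size, and
\begin{equation}\label{e:dist}
\dd(Q,y)\sim\dd(Q,P),\qquad P,Q\in\W,\quad y\in4\w P.
\end{equation}
Let $\Sc$ consist of the dyadic cubes strictly contained in a Whitney cube, and put $\M=\W\cup\Sc$. The Whitney cube containing $R\in\M$ is $W(R)$.

We fix any family of real functions $e_R\in C^{k+1}(\R^d)$, $R\in\M$, with the following properties. In this indexing each Whitney cube is repeated a bounded number of times.
\begin{itemize}
\item[(B1)] $e_R$ is supported in $\w R$, and $\|e_R\|_{k+1,\w R}\lesssim|R|^{-1}$.
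\item[(B2)] If $S\in\Sc$, then $e_S$ annihilates the polynomials of degree at most $k+1$.
\item[(B3)] The nonzero functions $|R|^{1/2}e_R$ form an orthonormal basis of $L^2(\Omega)$.
\end{itemize}
This is Triebel's basis \cite[Thm.\ 2.33]{Tri}, in the form used in \cite[Prop.\ 2.3]{DGW}.

Let $\Y$ be the linear span of $C_c^\infty(\Omega)$ and the functions $e_R$. Put $\X=\Y$ if $k=0$, and otherwise
\[
\X=\Big\{f\in C^{k+1}(\Omega):\int_\Omega\frac{|f(y)|+|\nabla^kf(y)|}{(1+|y|)^d}\ud y<\infty\Big\}.
\]
If $g\in\Y$, the cubes $R$ with $e_R(g)\neq0$ lie in finitely many Whitney cubes, and $|e_R(g)|\leq C_g\ell(R)^{k+2}$ by (B2) and Taylor's formula. Therefore
\begin{equation}\label{e:expand}
g=\sum_{R\in\M}|R|\,e_R(g)\,e_R
\end{equation}
converges in $C^{k+1}$, with all terms supported in one compact subset of $\Omega$.

\subsection{Wavelet forms and paraproducts}
The next definitions are those of \cite{DGW}, up to normalizing constants. The class $\Psi^{\eta,0}(R)$ consists of the functions $\psi$ on $\R^d$ with $\int\psi=0$ and
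\[
|\psi(y)|+\frac{\ell(R)^\eta}{|z|^\eta}\,|\psi(y+z)-\psi(y)|\leq\frac{\ell(R)^\eta}{\dd(R,y)^{d+\eta}},\qquad 0<|z|\leq\ell(R).
\]
Note that $e_S\in C\Psi^{\eta,0}(S)$ for $S\in\Sc$. The class $\Phi_2^{0,\eta}(W)$ consists of the measurable $\phi$ on $\R^{2d}$ with $|\phi(y,x)|\leq\ell(W)^\eta[\dd(W,y)+\dd(W,x)]^{-2d-\eta}$. We write $\phi(F,g)=\iint\phi(y,x)F(y)g(x)\ud y\ud x$.

\begin{definition}
A \emph{wavelet form} is a bilinear form, with $F$ possibly vector valued,
\[
\V(F,g)=\sum_{W\in\W}|W|\,\phi_W(F,g)+\sum_{S\in\Sc}|S|\,\psi^1_S(F)\,\psi^2_S(g),
\]
where $\phi_W\in\Phi_2^{0,\eta}(W)$ and $\psi_S^1,\psi_S^2\in\Psi^{\eta,0}(S)$. A \emph{paraproduct} with symbol $\bb=(b_R)_{R\in\M}$ is a form
\[
\Pi_\bb(f,g)=\sum_{R\in\M}|R|\,b_R\,\zeta_R(f)\,e_R(g),
\]
where $\zeta_R$ is supported in $\w R$ and $\|\zeta_R\|_{k,\w R}\lesssim|R|^{-1}$.
\end{definition}

\begin{lemma}\label{l:sum}
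Let $R\in\M$. Suppose that $\psi^t\in C^1(\R^d)$, $t\in2^{\mathbb Z}$, have mean zero and
\begin{equation}\label{e:pieces}
|\psi^t(y)|+t|\nabla\psi^t(y)|\lesssim\frac{\min\{t,\ell(R)\}^\ep}{(t+\dd(R,y))^{d+\ep}}.
\end{equation}
Then $\sum_t\psi^t\in C\Psi^{\eta,0}(R)$.
\end{lemma}

\begin{proof}
Rescale so that $\ell(R)=1$ and $c(R)=0$. The right side of \eqref{e:pieces} is at most $c_t(1+|y|)^{-d-\eta}$, where $c_t=\min\{t^\ep,t^{\eta-\ep}\}$. For $|z|\leq1$, the increment $\psi^t(y+z)-\psi^t(y)$ obeys the same bound with the extra factor $\min\{1,|z|/t\}\leq(|z|/t)^\eta$. Finally, $\sum_tc_t(1+t^{-\eta})<\infty$.
\end{proof}

\subsection{Two consequences of uniformity}
From now on $\Omega$ is \emph{uniform}. We use the following part of the definition in \cite[\S2.3]{DGW}. There is $L\geq1$ such that any $P,Q\in\W$ are joined by a chain $[P,Q]$ of Whitney cubes, consecutive ones having intersecting closures, with a distinguished cube $Z=Z(P,Q)$ and
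\begin{equation}\label{e:chain}
\sum_{W\in[P,Q]}\ell(W)\leq L\,\dd(P,Q),\qquad
L\,\ell(W)\geq\begin{cases}\dd(P,W)&\text{for $W$ from $P$ to $Z$,}\\ \dd(W,Q)&\text{for $W$ from $Z$ to $Q$.}\end{cases}
\end{equation}

\begin{lemma}\label{l:kernel}
Let $H$ be measurable on $\Omega\times\Omega$, with $|H(y,x)|\lesssim\dd(P,Q)^{-d}$ whenever $y\in P\in\W$ and $x\in Q\in\W$. Then $H=\sum_{W\in\W}|W|\phi_W$, where the $\phi_W\in C\Phi_2^{0,\eta}(W)$ live on disjoint sets.
\end{lemma}

\begin{proof}
Let $\phi_W$ be $|W|^{-1}H$ on the union of the sets $P\times Q$ with $Z(P,Q)=W$, and zero elsewhere. For such pairs, \eqref{e:chain} gives $P,Q\subset3LW$ and $\ell(W)\leq L\,\dd(P,Q)$. So $\phi_W$ vanishes outside $3LW\times3LW$, and $|\phi_W|\lesssim|W|^{-2}$.
\end{proof}

Fix $\vartheta\in C_c^\infty(-\frac12,\frac12)$ with $\int\vartheta=1$ and $\int s^j\vartheta(s)\ud s=0$ for $1\leq j\leq k$. Put $\theta=\vartheta\otimes\dots\otimes\vartheta$ and $\theta_R(x)=|R|^{-1}\theta\big((x-c(R))/\ell(R)\big)$. Then $\theta_R(p)=p(c(R))$ for polynomials $p$ of degree at most $k$. Define
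\[
\PM_Rf(x)=\sum_{|\gamma|\leq k_R}\theta_R(\partial^\gamma f)\frac{(x-c(R))^\gamma}{\gamma!},\qquad
k_R=\begin{cases}k&R\in\Sc,\\k-1&R\in\W.\end{cases}
\]
Thus $\PM_R$ fixes the polynomials of degree at most $k_R$, and $\theta_R(\partial^\gamma(f-\PM_Rf))=0$ for $|\gamma|\leq k_R$.

\begin{lemma}\label{l:poincare}
Let $Q\in\W$, $s>0$, and $u\in C^1(\Omega)$ with $\theta_Q(u)=0$. Then
\begin{equation}\label{e:P1}
\int_\Omega\frac{|u(y)|}{\dd(Q,y)^{d+s}}\ud y\lesssim_s\int_\Omega\frac{|\nabla u(y)|}{\dd(Q,y)^{d+s-1}}\ud y.
\end{equation}
Consequently, for $f\in C^k(\Omega)$,
\begin{equation}\label{e:Pk}
\sum_{j=0}^k\int_\Omega\frac{|\nabla^j(f-\PM_Qf)(y)|}{\dd(Q,y)^{d+k-j}}\ud y\lesssim\int_\Omega\frac{|\nabla^kf(y)|}{\dd(Q,y)^d}\ud y.
\end{equation}
\end{lemma}

\begin{proof}
For $W\in\W$, let $u_W$ be the mean of $u$ on $2W$, and $a_W=\ell(W)^{1-d}\int_{2W}|\nabla u|$. The Poincar\'e inequality on a cube gives $\int_{2W}|u-u_W|\lesssim|W|a_W$. If $W,W'$ touch, then $|2W\cap2W'|\sim|W|\sim|W'|$, so $|u_W-u_{W'}|\lesssim a_W+a_{W'}$. Also $|u_Q|=|\theta_Q(u-u_Q)|\lesssim a_Q$. It follows that
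\[
\int_P|u|\lesssim|P|\sum_{W\in[P,Q]}a_W,\qquad P\in\W.
\]
We claim that for each $W\in\W$,
\begin{equation}\label{e:shadow}
\sum_{P:\,W\in[P,Q]}\frac{|P|}{\dd(P,Q)^{d+s}}\lesssim_s\frac{|W|}{\dd(W,Q)^{d+s}}.
\end{equation}
By the first part of \eqref{e:chain}, every $P$ in the sum has $\dd(P,Q)\gtrsim\dd(W,Q)$. If $\dd(W,Q)\leq L\ell(W)$, we use \eqref{e:dist} to bound the sum by the integral of $\dd(Q,y)^{-d-s}$ over $\{\dd(Q,y)\gtrsim\dd(W,Q)\}$. This is $O(\dd(W,Q)^{-s})$, which proves \eqref{e:shadow} in this case. Otherwise, the second part of \eqref{e:chain} forces every $P$ in the sum to lie in $3LW$. These cubes are disjoint, so \eqref{e:shadow} holds again.

By \eqref{e:dist} and \eqref{e:shadow}, the left side of \eqref{e:P1} is at most a constant times
\[
\sum_{W\in\W}\frac{|W|\,a_W}{\dd(W,Q)^{d+s}}\leq\sum_{W\in\W}\frac{1}{\dd(W,Q)^{d+s-1}}\int_{2W}|\nabla u|,
\]
and bounded overlap gives \eqref{e:P1}. For \eqref{e:Pk}, apply \eqref{e:P1} with $s=k-j$ to the components of $\nabla^j(f-\PM_Qf)$, successively for $j=0,\dots,k-1$.
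\end{proof}

\section{Resolution of Calder\'on-Zygmund forms on domains}\label{s:res}

\begin{definition}\label{d:form}
A bilinear form $\Lambda$ on $C_c^{k+1}(\Omega)\times C_c^1(\Omega)$ is a \emph{normalized $(k,0)$-form} if the following hold.
\begin{itemize}
\item[(i)] If $R\in\M$ and $u,v$ are supported in $\w R$, then $|\Lambda(u,v)|\leq|R|\,\|u\|_{k+1,\w R}\|v\|_{1,\w R}$.
\item[(ii)] If $u,v$ have disjoint supports, then $\Lambda(u,v)=\iint K(x,y)u(y)v(x)\ud y\ud x$. The kernel is $C^k$ in $x$ off the diagonal, and $|\nabla_x^jK(x,y)|\leq|x-y|^{-d-j}$ for $0\leq j\leq k$.
\item[(iii)] If $S\in\Sc$, $x,x'\in\w S$ and $y\in\Omega\setminus2\w S$, then
\[
|\nabla_x^kK(x,y)-\nabla_x^kK(x',y)|\leq\ell(S)^\delta\,\dd(S,y)^{-d-k-\delta}.
\]
When $k=0$, the same is required of the transposed kernel.
\end{itemize}
\end{definition}

\begin{remark}
Up to constants, the $(k,0)$-forms of \cite[\S5]{DGW} satisfy these conditions. That definition asks for more, namely (i) for rougher functions and regularity in $y$ for every $k$. Its H\"older condition is written for $x,x'\in S$ but is applied on the support $\w S$ of the wavelet, so we have stated it there. For continuous $\nabla^k_xK$, one passes from $S$ to $\w S$ through boundedly many adjacent cubes.

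In \cite{DGW} the arguments range over an auxiliary dense class defined through wavelet coefficients. We use the explicit classes $\X,\Y$ instead. They contain the basis and $C_c^\infty(\Omega)$, and for $k\geq1$ the class $\X$ contains $C^\infty(\Omega)\cap W^{k,p}(\Omega)$. So $\X\times\Y$ contains a dense subspace of $W^{k,p}(\Omega)\times L^{p'}(\Omega)$ for every $1<p<\infty$, and our identities persist wherever both sides extend continuously.
\end{remark}

Condition (i) extends to any cube $Q$ with $2Q\subset\Omega$:
\begin{equation}\label{e:wbp}
|\Lambda(u,v)|\lesssim|Q|\,\|u\|_{k+1,Q}\|v\|_{1,Q}\qquad\text{for $u,v$ supported in $Q$}.
\end{equation}
Indeed, a partition of unity splits $u$ and $v$ into boundedly many pieces supported in cubes $2S$, where the $S\in\Sc$ have a common sidelength comparable to $\ell(Q)$. Apply (i) to the pairs with $3S\cap3S'\neq\varnothing$, and (ii) to the others. The same splitting shows that $\Lambda$ is $C^{k+1}\times C^1$ continuous on functions supported in a fixed compact set.

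\subsection{Symbols and the resolution formula}
Fix $|\alpha|=k$ and put
\[
\fL(f,g)=\partial^\alpha\Lambda(f,g)=(-1)^k\Lambda(f,\partial^\alpha g).
\]
Integration by parts shows that $\fL$ has kernel $\partial_x^\alpha K$. For $f$ without compact support and $g\in\Y$, we set as usual
\[
\fL(f,g)=\fL(\iota f,g)+\int_\Omega(1-\iota(y))f(y)\Big[\int\partial_x^\alpha K(x,y)g(x)\ud x\Big]\ud y
\]
whenever the outer integral converges absolutely. Here $\iota\in C_c^\infty(\Omega)$ equals $1$ near the support of $g$, and its choice is immaterial. For $g=e_R$, call the bracket $m_R(y)$. By (ii), and by (iii) and (B2) when $R\in\Sc$,
\begin{equation}\label{e:tail}
|m_R(y)|\lesssim\frac{\ell(R)^{\delta_R}}{\dd(R,y)^{d+k+\delta_R}}\quad\text{on }\Omega\setminus2\w R,\qquad
\delta_R=\begin{cases}\delta&R\in\Sc,\\0&R\in\W.\end{cases}
\end{equation}
Taking $\iota=\iota_R$ and using \eqref{e:wbp} on $4\w R$, we get
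\begin{equation}\label{e:basic}
|\fL(u,e_R)|\lesssim\ell(R)^{-k}\|u\|_{k+1,4\w R}+\int_{\Omega\setminus2\w R}|m_Ru|.
\end{equation}

The \emph{symbols} $\bb^\gamma=(b_R^\gamma)$, $|\gamma|\leq k$, and $\bb^\star=(b_R^\star)$ are given by
\[
b_R^\gamma=\fL\big((\cdot-c(R))^\gamma,e_R\big)\quad(|\gamma|\leq k_R),\qquad b_S^\star=\fL(e_S,\mathbf 1)\quad(S\in\Sc),
\]
all other entries being zero. The number $\fL(e_S,\mathbf 1)$ is defined in the same way, with a cutoff in the second argument. Since $k_R<k+\delta_R$, estimates \eqref{e:tail} and \eqref{e:basic} give
\begin{equation}\label{e:symbol}
|b_R^\gamma|\lesssim\ell(R)^{|\gamma|-k}.
\end{equation}
We form $\Pi_{\bb^\gamma}$ with $\zeta_R=\theta_R/\gamma!$, and $\Pi_{\bb^\star}$ with $\zeta_R=\theta_R$.

\begin{theorem}\label{t:main}
Let $\Omega$ be a uniform domain, $\Lambda$ a normalized $(k,0)$-form, and $|\alpha|=k\geq0$. There are a constant $C\lesssim1$ and a wavelet form $\V$ such that
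\begin{equation}\label{e:main}
\partial^\alpha\Lambda(f,g)=C\V(\nabla^kf,g)+\sum_{|\gamma|\leq k}\Pi_{\bb^\gamma}(\partial^\gamma f,g)+\Pi_{\bb^\star}(g,f),\qquad f\in\X,\ g\in\Y.
\end{equation}
If $k\geq1$, the same holds, with a different $\V$, when the last term is omitted.
\end{theorem}

The rest of this section proves the formula for $k\geq1$ without the last term. For $k\geq 1$ this is already the statement of \cite{DGW}, where the family $\zeta_R$ of each paraproduct is at our disposal and may be taken to be zero. The adjoint paraproduct, and with it the case $k=0$, is treated in \S\ref{s:adj}.

\subsection{The remainder and its action on bumps}
Define $\mu_R(f)=\fL(f-\PM_Rf,e_R)$, so that
\begin{equation}\label{e:row}
\fL(f,e_R)=\sum_{|\gamma|\leq k}\frac{b_R^\gamma}{\gamma!}\,\theta_R(\partial^\gamma f)+\mu_R(f).
\end{equation}
Functions on $\R^d$ are inserted in $\mu_R$ by restriction to $\Omega$. We record three properties.
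\begin{itemize}
\item[(M1)] $\mu_R$ annihilates the polynomials of degree at most $k_R$.
\item[(M2)] If $u$ vanishes on $2\w R$, then $\mu_R(u)=\int_{\Omega\setminus2\w R}m_Ru$.
\item[(M3)] $|\mu_R(u)|$ obeys the bound in \eqref{e:basic}, in view of \eqref{e:symbol}.
\end{itemize}
A \emph{bump on a cube $Q\subset\R^d$} is a function $h\in C^{k+1}(\R^d)$ supported in $\w Q$ with $\|h\|_{k+1,\w Q}\lesssim|Q|^{-1}$. The cube need not lie in $\Omega$.

\begin{lemma}\label{l:bump}
Let $R\in\M$ with $k_R\geq0$, and put $n=k_R+\ep$. If $h$ is a bump on $Q$, then
\[
|\mu_R(h)|\lesssim\lambda\,\frac{\ell(R)^{n-k}}{\dd(R,Q)^{d+n}}.
\]
Here $\lambda=1+\log(\ell(R)/\ell(Q))$ if $\ell(Q)<\ell(R)$ and $2\w Q$ meets $4\w R$, and $\lambda=1$ otherwise.
\end{lemma}

\begin{proof}
Rescale so that $\ell(R)=1$ and $c(R)=0$, and let $t=\ell(Q)$. Note that $n<k+\delta_R$. If $2\w Q$ misses $4\w R$, then $\dd(R,y)\sim\dd(R,Q)$ on $\w Q$, and the claim follows from (M2) and \eqref{e:tail}. So assume that these cubes meet, whence $\dd(R,Q)\sim\max\{1,t\}$.

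Suppose that $t\geq1$. Let $r$ be $h$ minus its Taylor polynomial of degree $k_R$ at $0$. Then $\|r\|_{k+1,4\w R}\lesssim t^{-d-k_R-1}$, and
\[
|r(y)|\lesssim t^{-d}\min\big\{(|y|/t)^{k_R+1},(|y|/t)^{k_R}\big\}\leq t^{-d-n}|y|^n .
\]
By (M1), (M3) and \eqref{e:tail}, $|\mu_R(h)|=|\mu_R(r)|\lesssim t^{-d-n}$.

Suppose that $t<1$. Then $8\w Q\subset\Omega$ by \eqref{e:whitney}. Integration by parts gives $|\theta_R(\partial^\gamma h)|\lesssim\|h\|_1\lesssim1$, so by \eqref{e:symbol} and \eqref{e:row} it suffices to estimate $\Lambda(h,v)$ for $v=\partial^\alpha e_R$. This $v$ is supported in $\w R$ and is $O(1)$ in $C^1$. By \eqref{e:wbp} on $4\w Q$ we have $|\Lambda(h,\iota_Qv)|\lesssim1$, and by (ii),
\[
|\Lambda(h,(1-\iota_Q)v)|\lesssim\int_{t\lesssim|x-c(Q)|\lesssim1}\frac{\mathrm dx}{|x-c(Q)|^d}\lesssim1+\log\frac1t.\qedhere
\]
\end{proof}

\subsection{Proof of the resolution formula for $k\geq1$}
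There are three steps. We represent $\mu_R$ on compactly supported functions, pass to all of $\X$ by duality, and sum over $R$.

\begin{proposition}\label{p:interior}
Let $k\geq1$ and $R\in\M$. There is a vector function $\psi_R$ on $\R^d$, with $|\psi_R|\lesssim|R|^{-1}$, such that
\[
\mu_R(u)=\psi_R(\nabla^ku),\qquad u\in C_c^{k+1}(\R^d).
\]
If $R\in\Sc$, then $\psi_R\in C\Psi^{\eta,0}(R)$.
\end{proposition}

\begin{proof}
Rescale as before, and write $h_t(x)=t^{-d}h(x/t)$. The moments of $2\vartheta(2s)-\vartheta(s)$ vanish up to order $k$, so this function is the $k$-th derivative of a function in $C_c^\infty(-\frac12,\frac12)$ with mean zero. Changing one factor of $\theta$ at a time, we obtain
\[
\theta_{1/2}-\theta=\sum_{i=1}^d\partial_i^k\omega^i,\qquad\omega^i\in C_c^\infty\big((-\tfrac12,\tfrac12)^d\big),\quad\int\omega^i=0.
\]
Let $B$ be the Banach space of functions on $\R^d$ with bounded continuous derivatives up to order $k+1$. In $B$, $\theta_t*u$ tends to $u$ as $t\to0$ and to $0$ as $t\to\infty$. Hence
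\[
u=\sum_{t\in2^{\mathbb Z}}(\theta_{t/2}-\theta_t)*u=\sum_{t\in2^{\mathbb Z}}\sum_{i=1}^dt^k\,\omega^i_t*\partial_i^ku\qquad\text{in }B.
\]
Since $k\geq1$, $m_R$ is integrable on $\Omega\setminus2\w R$, so $\mu_R$ is bounded on $B$ by (M3). Moreover, $y\mapsto\omega_t^i(\cdot-y)$ is a $C^1$ map into $B$. Therefore
\[
\mu_R(u)=\sum_t\sum_{i=1}^d\psi_i^t(\partial_i^ku),\qquad\text{where }\psi_i^t(y)=t^k\mu_R\big(\omega_t^i(\cdot-y)\big).
\]
Both $\omega_t^i(\cdot-y)$ and $t\nabla_y[\omega_t^i(\cdot-y)]$ are bumps on the cube of center $y$ and sidelength $t$. Lemma \ref{l:bump} yields
\begin{equation}\label{e:psit}
|\psi_i^t(y)|+t|\nabla\psi_i^t(y)|\lesssim\frac{t^k\,(1+\log_+(1/t))}{(1+t+|y|)^{d+k_R+\ep}}.
\end{equation}
As $k\geq1$ and $d+k_R+\ep>k$, the right side is summable in $t$, uniformly in $y$. We let $\psi_R$ have the component $\sum_t\psi_i^t$ in the position of $\partial_i^k$, and zero in the positions of mixed derivatives.

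Now let $R\in\Sc$. Then $k_R=k\geq1>\ep$, so \eqref{e:psit} implies \eqref{e:pieces}. Also,
\[
\int_{|y|\leq N}\psi_i^t(y)\ud y=t^k\mu_R\big(\omega_t^i*\mathbf 1_{\{|y|\leq N\}}\big).
\]
The convolution is bounded uniformly in $N$ and vanishes for $|x|<N-t$. By (M2), the right side tends to $0$ as $N\to\infty$. Thus $\psi_i^t$ has mean zero, and Lemma \ref{l:sum} applies.
\end{proof}

For $f\in\X$, define the error
\[
E_R(f)=\begin{cases}\mu_R(f)-\psi_R(\nabla^kf)&R\in\Sc,\\ \mu_R(f)&R\in\W.\end{cases}
\]

\begin{proposition}\label{p:boundary}
Let $k\geq1$, $R\in\M$, $W=W(R)$, and $\tau_R=(\ell(R)/\ell(W))^\eta$. There is a measurable vector function $H_R$ on $\Omega$ such that
\[
E_R(f)=H_R(\nabla^kf)\quad\text{for all }f\in\X,\qquad|H_R(y)|\lesssim\tau_R\,\dd(W,y)^{-d}.
\]
\end{proposition}

\begin{proof}
Put $u=f-\PM_Wf$, $u_0=\iota_Wu$ and $u_1=u-u_0$. Then $\nabla^ku=\nabla^kf$, and $\mu_R(u)=\mu_R(f)$ by (M1). Apply Proposition \ref{p:interior} to $u_0$ and (M2) to $u_1$. This gives
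\[
E_R(f)=\int_{\Omega\setminus2\w W}m_Ru_1+\begin{cases}-\psi_R(\nabla^ku_1)&R\in\Sc,\\ \phantom{-}\psi_R(\nabla^ku_0)&R\in\W.\end{cases}
\]
Off $2\w W$ we have $\dd(R,y)\sim\dd(W,y)\geq\ell(W)$. So wherever they occur in these integrals,
\[
|m_R(y)|\lesssim\tau_R\,\dd(W,y)^{-d-k},\qquad|\psi_R(y)|\lesssim\tau_R\,\dd(W,y)^{-d}.
\]
For $R\in\W$, the second bound uses that $\tau_R=1$ and that $u_0$ is supported in $4\w W$. Since $|\nabla^j\iota_W(y)|\lesssim\dd(W,y)^{-j}$, the Leibniz rule and \eqref{e:Pk} give
\[
|E_R(f)|\lesssim\tau_R\sum_{j=0}^k\int_\Omega\frac{|\nabla^ju(y)|}{\dd(W,y)^{d+k-j}}\ud y\lesssim\tau_R\int_\Omega\frac{|\nabla^kf(y)|}{\dd(W,y)^d}\ud y.
\]
Thus $\nabla^kf\mapsto E_R(f)$ is a well defined linear functional, of norm $O(\tau_R)$, on a subspace of the vector valued space $L^1(\Omega,\dd(W,y)^{-d}\mathrm dy)$. By the Hahn-Banach theorem and $L^1$-$L^\infty$ duality, it is represented by a function $H_R$ as stated.
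\end{proof}

To conclude, let $f\in\X$ and $g\in\Y$. Insert \eqref{e:expand} in $\fL(f,g)$, and use \eqref{e:row} and Proposition \ref{p:boundary}. We find
\begin{equation}\label{e:final}
\fL(f,g)=\sum_{|\gamma|\leq k}\Pi_{\bb^\gamma}(\partial^\gamma f,g)+\sum_{S\in\Sc}|S|\,\psi_S(\nabla^kf)\,e_S(g)+H(\nabla^kf,g),
\end{equation}
where $H(y,x)=\sum_{R\in\M}|R|H_R(y)e_R(x)$. All the series converge absolutely. Indeed, only cubes within finitely many Whitney cubes contribute, and for these $|e_R(g)|\leq C_g\ell(R)^{k+2}$, while the coefficient of $|R|e_R(g)$ is at most $C_{f,g}\ell(R)^{-k}$.

Let $x\in Q\in\W$ and $y\in P\in\W$. If $e_R(x)\neq0$, then $\ell(W(R))\sim\ell(Q)$ and $\dd(W(R),y)\sim\dd(P,Q)$. There are boundedly many such $R$ of each sidelength, so
\[
|H(y,x)|\lesssim\dd(P,Q)^{-d}\sum_{R:\,e_R(x)\neq0}\tau_R\lesssim\dd(P,Q)^{-d}.
\]
By Lemma \ref{l:kernel} and Proposition \ref{p:interior}, the last two terms of \eqref{e:final} add up to $C\V(\nabla^kf,g)$ for a wavelet form $\V$. This proves the last assertion of Theorem \ref{t:main}.\qed

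\section{The adjoint paraproduct}\label{s:adj}

We use the following special case of Lemma \ref{l:sum}. Let $u_S$, $S\in\Sc$, be mean zero $C^1$ functions supported in $\w S$, with $\|u_S\|_{1,\w S}\lesssim|S|^{-1}$. Grouping the cubes by sidelength shows that
\begin{equation}\label{e:mol}
|a_S|\lesssim\frac{\min\{\ell(R),\ell(S)\}^\ep}{\dd(R,S)^{d+\ep}}\ \text{ for all }S\in\Sc\quad\Longrightarrow\quad\sum_{S\in\Sc}|S|\,a_Su_S\in C\Psi^{\eta,0}(R).
\end{equation}

\subsection{The case $k=0$}
Now the hypotheses are symmetric in the two arguments of $\Lambda$, and transposition exchanges $\bb^0$ and $\bb^\star$. In particular, both symbols are bounded by \eqref{e:symbol}. Expanding $f,g\in\Y$ by \eqref{e:expand}, we have
\begin{equation}\label{e:matrix}
\Lambda(f,g)-\Pi_{\bb^0}(f,g)-\Pi_{\bb^\star}(g,f)=\sum_{R,S\in\M}|R||S|\,a_{R,S}\,e_S(f)\,e_R(g),
\end{equation}
where
\[
a_{R,S}=\Lambda(e_S,e_R)-b_R^0\theta_R(e_S)-b_S^\star\theta_S(e_R)=\mu_R(e_S)-b_S^\star\theta_S(e_R).
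\]
We claim that
\begin{equation}\label{e:entries}
|a_{R,S}|\lesssim\frac{\ell(R)^\ep}{\dd(R,S)^{d+\ep}}\qquad\text{if $R\in\Sc$, and either $S\in\W$ or $\ell(S)\geq\ell(R)$.}
\end{equation}
For the term $\mu_R(e_S)$ this is Lemma \ref{l:bump}. There $\lambda\lesssim1$, because a Whitney cube $S$ with $2\w S\cap4\w R\neq\varnothing$ has $\ell(S)\gtrsim\ell(R)$. The other term vanishes unless $S\in\Sc$ and $S$ meets $\w R$, and then it is $O(\ell(R)\ell(S)^{-d-1})$ because $e_R$ has mean zero. This proves \eqref{e:entries}.

By symmetry, \eqref{e:entries} also holds with the roles of $R$ and $S$ exchanged. If both are Whitney cubes, then $|a_{R,S}|\lesssim\dd(R,S)^{-d}$ by \eqref{e:dist}, \eqref{e:tail} and \eqref{e:basic}. These bounds and the decay of the coefficients of $f,g$ make \eqref{e:matrix} absolutely convergent.

The terms of \eqref{e:matrix} with $R,S\in\Sc$ add up to $\sum_{R\in\Sc}|R|\psi_R(f)e_R(g)$, where $\psi_R=\sum_{S\in\Sc}|S|a_{R,S}e_S$ belongs to $C\Psi^{\eta,0}(R)$ by \eqref{e:mol}. The remaining terms have the kernel
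\[
H(y,x)=\sum_{R\in\W\text{ or }S\in\W}|R||S|\,a_{R,S}\,e_S(y)\,e_R(x).
\]
Let $x\in Q\in\W$ and $y\in P\in\W$. Boundedly many Whitney cubes $S$ have $e_S(y)\neq0$. For each of them, and each $R$ with $e_R(x)\neq0$, we have $\ell(R)\lesssim\ell(Q)$ and $\dd(R,S)\gtrsim\dd(S,x)\sim\dd(P,Q)$. So the terms with $S\in\W$ contribute at most a constant times
\[
\dd(P,Q)^{-d}\Big(1+\sum_{R\in\Sc:\,e_R(x)\neq0}\frac{\ell(R)^\ep}{\ell(Q)^\ep}\Big)\lesssim\dd(P,Q)^{-d}.
\]
The terms with $R\in\W$ are symmetric. Lemma \ref{l:kernel} now gives \eqref{e:main} for $k=0$.\qed

\subsection{Restoring the adjoint paraproduct for $k\geq1$}
It remains to show that $\Pi_{\bb^\star}(g,f)$ can be absorbed in the last two terms of \eqref{e:final}. The argument works for any admissible family $\zeta_S$. Compute $b_S^\star$ with the cutoff $\iota=\iota_{W(S)}$. Since $\partial^\alpha\iota$ and $1-\iota$ both vanish on $2\w W(S)$, condition (ii) gives
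\[
|b_S^\star|\lesssim\ell(W(S))^{-k}.
\]

Next, $e_S(f)=\ell(S)^ku_S(\nabla^kf)$ for a vector function $u_S$ as in \eqref{e:mol}. To see this, rescale $\w S$ to the unit cube centered at $0$ and let $A_ih=\vartheta(x_i)\int h\ud x_i$. If $h$ is supported in this cube and its moments vanish up to order $m\geq1$, then $h=\sum_i\partial_ih_i$, where $h_i$ is the primitive in $x_i$ of $(I-A_i)A_1\cdots A_{i-1}h$. The $h_i$ are supported in the same cube, are controlled by $h$ in $C^1$, and have vanishing moments up to order $m-1$. Apply this $k$ times, starting from (B2), and integrate by parts.

Consequently $\Pi_{\bb^\star}(e_R,f)=\psi_R'(\nabla^kf)$, where
\[
\psi_R'=\sum_{S\in\Sc}|S|\,a_Su_S,\qquad a_S=\ell(S)^kb_S^\star\,\zeta_S(e_R).
\]
If $a_S\neq0$, then $\w S$ meets $\w R$, so $\ell(W(S))\gtrsim\ell(R)$. For $\ell(S)\lesssim\ell(R)$, which is always the case when $R\in\W$, this gives $|a_S|\lesssim\ell(S)\ell(R)^{-d-1}$. For $R\in\Sc$ and $\ell(S)\geq\ell(R)$, the cancellation of $e_R$ gives $|a_S|\lesssim\ell(R)\ell(S)^{-d-1}$. By \eqref{e:mol}, $\psi_R'\in C\Psi^{\eta,0}(R)$ for every $R\in\M$.

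The form $g\mapsto\Pi_{\bb^\star}(g,f)$ may be applied termwise to \eqref{e:expand}, because $|e_S(f)|=O(\ell(S)^k)$ locally. So we replace $\psi_R$ by $\psi_R-\psi_R'$ for $R\in\Sc$, and $H_R$ by $H_R-\psi_R'\mathbf 1_\Omega$ for $R\in\W$. Their bounds are unchanged, and \eqref{e:final} becomes \eqref{e:main}. The proof of Theorem \ref{t:main} is complete.\qed

\begin{remark}\label{r:global}
For $\Omega=\R^d$, take $\W=\varnothing$, let $\Sc$ be the full dyadic grid, and let $f,g$ be finite linear combinations of the basis. Then there is no kernel $H$. For $k\geq1$, formula \eqref{e:main} follows directly from \eqref{e:row} and Proposition \ref{p:interior}, and $\bb^\star=0$ since the cutoff defining it may be taken arbitrarily wide. For $k=0$, it follows from \eqref{e:mol}, \eqref{e:matrix} and \eqref{e:entries}.
\end{remark}

\end{document}
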